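# Factor representations of functional panels: any number of factors, and the exact price of one-sidedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tavakoli, Nisol and Hallin characterized the panels of Hilbert-space-valued time series that have finitely many static factors. We give a necessary and sufficient condition for a static or dynamic factor decomposition with any number of factors, finite or infinite. We then determine how well a dynamic common component can be recovered from present and past observations alone. With $q$ shocks, idiosyncratic bound $\sigma^2$ and total common variance $V$, the worst-case error, summed over all series, is exactly $q\sigma^2\log(1+V/(q\sigma^2))$. No rationality, invertibility or minimum-phase assumption is needed. We also construct a real-time estimator with an explicit rate.

## 1. Previous results and what is new

**Representation.** The main theorem of Tavakoli, Nisol and Hallin [1] extends Chamberlain and Rothschild [2]. It states that a functional panel has $r<\infty$ static factors if and only if the $r$-th covariance eigenvalue diverges and the $(r+1)$-th stays bounded. The dynamic version is left open in [1, Section 7(ii)].

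For scalar panels, Forni and Lippi [3] proved the dynamic theorem with a finite number of factors, the same at every frequency; see [4] for lattices. Hallin and Lippi [5] and Barigozzi and Hallin [6] define a decomposition of every stationary scalar panel by projection. Their definition does not ensure that the residual has bounded eigenvalues, and the criteria in [6, 7] again concern finitely many factors.

**One-sidedness.** The dynamic common component is defined using future observations, which obstructs its use in real time. It is known to be a function of present and past observations under additional hypotheses:

- finitely many static factors, possibly with finitely many lags [8, 9];
- rational spectra with generic coefficients [10];
- pure nondeterminism together with a minimum-phase condition on blocks of loadings (Gersing [11]).

**New results.**

1. Theorem 1 removes the finiteness restriction from the representation theorem, in both the static and the dynamic case. It contains the theorem of [1] and gives the dynamic extension requested there.
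2. Theorem 2 bounds the one-sided error for *every* dynamic model with finitely many shocks. The bound is optimal, including its constant.
3. Theorem 3 gives a real-time estimator that needs neither invertible loadings nor a lower bound on factor strength.

To my knowledge, the criterion in Theorem 1(a) and Theorems 2 and 3 are new even for scalar panels. Theorem 1(c) is the functional counterpart of [3].

## 2. Setting and main statements

Let $H_1,H_2,\dots$ be real separable Hilbert spaces. Let $x_{it}\in H_i$, for $i\ge1$ and $t\in\mathbb Z^d$, be centered, square integrable and jointly second-order stationary in $t$. The case $d=1$ is the dynamic one. The case $d=0$, a single date, is the static setting of [1].

Write $x_t^N=(x_{1t},\dots,x_{Nt})\in\bigoplus_{i\le N}H_i$. Let $\mathcal L(x)\subset L^2(\Omega)$ be the closed span of the variables $\langle x_{it},h\rangle$. Random elements are projected coordinatewise. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Spaces are complexified when needed, and $d\theta$ is the uniform probability on the torus $\mathbb T^d$.

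A **factor decomposition with bound $\sigma^2>0$** is a decomposition $x=\chi+\xi$ into stationary panels, uncorrelated at all leads and lags, with two properties.

- **(I) Idiosyncrasy.** For every finitely supported family $a_{it}\in H_i$,
$$E\Big(\sum_{i,t}\langle a_{it},\xi_{it}\rangle\Big)^2\le\sigma^2\sum_{i,t}\|a_{it}\|^2 .$$
- **(P) Pervasiveness.** Every nonzero $z\in\mathcal L(\chi)$ satisfies $\sum_{i,t}\|E[z\chi_{it}]\|^2=\infty$.

A **$q$-shock model**, for $1\le q<\infty$, is a decomposition
$$x_{it}=\chi_{it}+\xi_{it},\qquad \chi_{it}=\sum_{k\in\mathbb Z^d} b_{ik}u_{t-k},\qquad \sum_k\|b_{ik}\|_2^2<\infty. \tag{1}$$
Here $u$ is orthonormal white noise in $\mathbb R^q$ and $b_{ik}:\mathbb R^q\to H_i$. The panel $\xi$ satisfies (I) and is uncorrelated with $u$ at all leads and lags.

Put $b_i(\theta)=\sum_k b_{ik}e^{-\mathrm ik\cdot\theta}$. We call (1) a **$q$-factor representation** if, in addition,
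$$\lambda_{\min}\Big(\sum_{i\le N}b_i(\theta)^*b_i(\theta)\Big)\longrightarrow\infty\quad\text{a.e.} \tag{2}$$
For $d=0$ this is the definition in [1], with normalized factors.

We assume throughout that each scalar series $\langle x_{it},h\rangle$ has a spectral density. This is vacuous for $d=0$. It is automatic under (1), because (I) bounds the spectral measure of $\langle\xi_{it},h\rangle$ by $\sigma^2\|h\|^2d\theta$.

As shown in Section 3, $x^N$ then has a trace-class spectral density $f_N(\theta)$. For $d=0$ it is the covariance operator. Let $\lambda_{N,j}(\theta)$ be its eigenvalues in decreasing order, and put $\lambda_j=\sup_N\lambda_{N,j}$. Testing with Fejér kernels shows that (I) is equivalent to $\|f_N^\xi(\theta)\|\le\sigma^2$ a.e. for every $N$, where $f^\xi_N$ is the spectral density of $\xi^N$.

For an interval $\Delta$, let $x^{N,\Delta}$ be the result of filtering $x^N$ with transfer function $1_\Delta(f_N(\theta))$. This is the reconstruction of $x^N$ from the principal components whose eigenvalues lie in $\Delta$.

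### Theorem 1 (representation)

**(a)** The panel has a factor decomposition with bound $\sigma^2$ if and only if
$$\lim_{N\to\infty}E\big\|x_{it}^{N,[a,b]}\big\|^2=0\quad\text{for all }i\text{ and all }\sigma^2<a<b<\infty. \tag{G}$$

**(b)** The decomposition is unique. Let $\mathcal D$ be the set of $L^2$ limits of finite sums $\sum\langle a^{(n)}_{it},x_{it}\rangle$ with $\sum\|a_{it}^{(n)}\|^2\to0$. Then $\mathcal L(\chi)=\mathcal D$, and for every $a>\sigma^2$,
$$\chi_{it}=\operatorname{proj}(x_{it}\mid\mathcal D)=\lim_{N\to\infty}x_{it}^{N,(a,\infty)}\quad\text{in mean square}.$$

**(c)** The panel has a $q$-factor representation with bound $\sigma^2$ if and only if $\lambda_q=\infty$ and $\lambda_{q+1}\le\sigma^2$ a.e. Every such representation is a factor decomposition.

With infinitely many factors, the limits $\lambda_j$ alone cannot decide the question. Both of the following static panels have $\lambda_j=\infty$ for every $j$.

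- Let $x_i=F+\xi_i$, where $F$ is a random function with covariance of infinite rank, and $\xi$ satisfies (I) and is uncorrelated with $F$. This is a factor decomposition, and it is not covered by [1].
- Take uncorrelated blocks, the $n$-th consisting of $n$ copies of one scalar variable of variance one. That variable belongs entirely to the eigenvalue $n$, so (G) fails for every $\sigma$.

For the next theorem take $d=1$, fix $N$, and drop the superscript $N$. Put $B_k=(b_{ik})_{i\le N}$ and $V=E\|\chi_t\|^2=\sum_k\|B_k\|_2^2$. Let $\mathcal P_t$ be the closed span of the coordinates of $x_{is}$ for $i\le N$ and $s\le t$.

### Theorem 2 (the price of one-sidedness)

Consider any $q$-shock model (1). In particular, by Theorem 1(c), this covers every panel with $\lambda_q=\infty$ and $\lambda_{q+1}\le\sigma^2$ a.e.

**(a) Upper bound.**
$$E\|\chi_t-\operatorname{proj}(\chi_t\mid\mathcal P_t)\|^2\le q\sigma^2\log\Big(1+\frac V{q\sigma^2}\Big). \tag{3}$$
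If only $x_{t-p+1},\dots,x_t$ are used, the bound increases by at most $\sum_k\min(|k|/p,1)\|B_k\|_2^2$.

**(b) Sharpness.** For all $q$, $\sigma$ and $V>0$, the right side of (3) is the supremum of the left side over all $N$ and all scalar Gaussian $q$-factor representations with these parameters.

**(c) A filter depending only on $f_N$ and $q$.** Let $\tilde\chi$ be the result of filtering $x$ with the spectral projection of $f_N(\theta)$ for $(\lambda_{N,q+1}(\theta),\infty)$. Then $E\|\chi_t-\tilde\chi_t\|^2\le2q\sigma^2$, and
$$E\|\chi_t-\operatorname{proj}(\tilde\chi_t\mid\mathcal P_t)\|^2\le q\sigma^2\Big[\log\Big(1+\frac V{q\sigma^2}\Big)+2\Big].$$

**(d) Individual series.** Let $v_i=E\|\chi_{it}\|^2$. Let $e_i$ be the mean squared error of the projection of $\chi_{it}$ on the present and past of the entire infinite panel. For $0<\varepsilon<1$,
$$\#\{i\ge1:\ e_i>\varepsilon\max(\sigma^2,v_i)\}\le\frac{2q}\varepsilon\log\frac2\varepsilon .$$
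The order in $\varepsilon$ is optimal. In particular, $e_i\to0$ whenever the $v_i$ are bounded.

With bounded variances, the error per series is therefore $O(1/N)$ for two-sided filters and $O(\log N/N)$ for one-sided filters. The examples in Section 4 show that the logarithm cannot be removed.

## 3. Proof of Theorem 1

The main tool is a decreasing limit of resolvents, as in the monotone convergence theorem for quadratic forms [12].

**Step 1: a spectral model.** The time shifts $U^t$ act isometrically on $\mathcal L(x)$. The vectors with absolutely continuous spectral measure form a closed invariant subspace, so every element of $\mathcal L(x)$ has a spectral density.

Split $\mathcal L(x)$ into countably many orthogonal cyclic subspaces, with real generators $y_n$ and even spectral densities $g_n$. Let $(\delta_n)$ be the standard basis of $\ell^2$. The map
$$U^ty_n\longmapsto e^{-\mathrm it\cdot\theta}\sqrt{g_n(\theta)}\,\delta_n$$
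identifies the complexification of $\mathcal L(x)$ with a closed subspace $\mathcal K$ of $L^2(\mathbb T^d;\ell^2)$. Real variables correspond to the functions in $\mathcal K$ with $z(-\theta)=\overline{z(\theta)}$.

Using an orthonormal basis of $H_i$, define $G_i(\theta):H_i\to\ell^2$ so that $G_i(\cdot)h$ represents $\langle x_{i0},h\rangle$. Then $\int\|G_i\|_2^2\,d\theta=E\|x_{i0}\|^2<\infty$. With $G_{[N]}=(G_1,\dots,G_N)$, the spectral density of $x^N$ is $f_N=G_{[N]}^*G_{[N]}$. Its nonzero eigenvalues are those of
$$R_N(\theta)=G_{[N]}G_{[N]}^*=\sum_{i\le N}G_i(\theta)G_i(\theta)^*.$$
The operators $R_N(\theta)$ increase with $N$. Since $G_{[N]}1_\Delta(f_N)=1_\Delta(R_N)G_{[N]}$,
$$\langle x_{i0}^{N,\Delta},h\rangle\quad\text{is represented by}\quad 1_\Delta(R_N)G_ih. \tag{4}$$

For $z\in L^2(\Omega)$ put $Q(z)=\sum_{i,t}\|E[zx_{it}]\|^2$. If $z\in\mathcal L(x)$, the vectors $E[zx_{it}]$ are the Fourier coefficients of the integrable function $G_i^*z$. Parseval's identity gives
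$$Q(z)=\sup_N\int\langle z(\theta),R_N(\theta)z(\theta)\rangle\,d\theta\in[0,\infty].$$
Similarly, if $g\perp\mathcal K$, all Fourier coefficients of $G_i^*g$ vanish. Hence $R_Ng=0$ a.e.

**Step 2: the limiting resolvent.** Let $S_N$ be multiplication by $(I+R_N(\theta))^{-1}$. These positive contractions decrease, so they converge strongly to a multiplication operator $S$. It commutes with the shifts, preserves real variables, and equals the identity on $\mathcal K^\perp$.

For any bounded positive operator $A$,
$$\sup_y\big(2\operatorname{Re}\langle z,y\rangle-\langle y,Ay\rangle\big)=\int s^{-1}\,d\mu_z^A(s),$$
where $\mu_z^A$ is the spectral measure of $A$ at $z$ and $1/0=\infty$. The inequality $\le$ is Cauchy–Schwarz, and $y=(A+\eta I)^{-1}z$ with $\eta\downarrow0$ gives equality. Apply this to $S_N$ and to $S$, and exchange the suprema over $N$ and $y$. We obtain
$$\|z\|^2+Q(z)=\int s^{-1}\,d\mu_z^S(s),\qquad z\in\mathcal L(x). \tag{5}$$

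Put $\mathcal I=(0,(1+\sigma^2)^{-1})$. We show that both conditions in part (a) are equivalent to
$$\operatorname{spec}(S)\cap\mathcal I=\varnothing. \tag{6}$$

**Step 3: (G) is equivalent to (6).** By (4), condition (G) says that multiplication by $1_{[a,b]}(R_N)$ tends strongly to zero whenever $\sigma^2<a<b<\infty$. Indeed, these projections commute with the shifts and vanish on $\mathcal K^\perp$, so it suffices to test them on the vectors $G_ih$. Conversely, strong convergence gives (G) by dominated convergence over a basis of $H_i$.

Equivalently, $\varphi(S_N)\to0$ strongly for every continuous $\varphi$ with compact support in $\mathcal I$. Since $\varphi(S_N)\to\varphi(S)$ strongly, this is (6).

**Step 4: (6) gives a decomposition.** Let $P$ be the projection onto $\ker S\subset\mathcal K$. Define $\chi=Px$ and $\xi=(I-P)x$ coordinatewise. These panels are real, stationary and mutually uncorrelated.

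For nonzero $z\in\mathcal L(\chi)\subset\ker S$, equation (5) gives $Q(z)=\infty$. Also $E[z\chi_{it}]=E[zx_{it}]$. This proves (P).

For $z=\sum\langle a_{it},\xi_{it}\rangle$ we have $Pz=0$, so (5) and (6) give $Q(z)\le\sigma^2\|z\|^2$. Therefore
$$\|z\|^2=\sum\langle a_{it},E[zx_{it}]\rangle\le\sigma\|a\|\,\|z\|,$$
which proves (I).

Now fix $a>\sigma^2$. Choose a continuous $\varphi:[0,1]\to[0,1]$ equal to $1$ on $[0,(1+a)^{-1}]$ and vanishing on a neighborhood of $[(1+\sigma^2)^{-1},1]$. Then $\varphi(S)=P$. By Step 3, $\varphi(S_N)-1_{(a,\infty)}(R_N)\to0$ strongly. Hence (4) gives $x_{it}^{N,(a,\infty)}\to\chi_{it}$ in mean square.

**Step 5: necessity and uniqueness.** Let $x=\chi+\xi$ be any factor decomposition. By duality, (I) gives
$$\sum_{i,t}\|E[z\xi_{it}]\|^2\le\sigma^2\|z\|^2\qquad\text{for all }z\in L^2(\Omega).$$
Apply (P) to the projection of $z$ on $\mathcal L(\chi)$. It follows that
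$$Q(z)<\infty\iff z\perp\mathcal L(\chi),\qquad\text{and in that case }Q(z)\le\sigma^2\|z\|^2. \tag{7}$$

If (6) failed, some real nonzero $z\in\mathcal L(x)$ would have $\mu_z^S$ supported in a compact subset of $\mathcal I$. By (5), $\sigma^2\|z\|^2<Q(z)<\infty$, contradicting (7). This completes (a).

By (7), $\mathcal L(\chi)=\{z:Q(z)<\infty\}^\perp$ depends only on $x$. Hence so does $\chi_{it}=\operatorname{proj}(x_{it}\mid\mathcal L(\chi))$.

Finally, $y\in\mathcal D$ means that $(0,y)$ belongs to the closure of the graph of $a\mapsto\sum\langle a_{it},x_{it}\rangle$. The orthogonal complement of this graph consists of the pairs $\big((-E[zx_{it}])_{i,t},z\big)$ with $Q(z)<\infty$. Thus $\mathcal D=\{z:Q(z)<\infty\}^\perp$, which completes (b).

**Step 6: finitely many factors.** Suppose (1) and (2) hold, and let $B(\theta)=(b_i(\theta))_{i\le N}$. Then $f_N=BB^*+f_N^\xi$, so Weyl's inequalities give $\lambda_q=\infty$ and $\lambda_{q+1}\le\sigma^2$ a.e.

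For nonzero $z\in\mathcal L(u)$, put $g(\theta)=\sum_tE[zu_t]e^{-\mathrm it\cdot\theta}$. This function is nonzero, so Parseval and (2) give
$$\sum_{i,t}\|E[z\chi_{it}]\|^2=\int\sum_i\|b_i(\theta)g(\theta)\|^2d\theta=\infty.$$
Thus (P) holds.

Conversely, suppose $\lambda_q=\infty$ and $\lambda_{q+1}\le\sigma^2$ a.e. For almost every $\theta$, the projection $1_{[a,b]}(R_N(\theta))$ vanishes for large $N$. By (4) and dominated convergence, (G) holds.

With $\varphi$ as in Step 4, $P$ is multiplication by the strong limit $P(\theta)$ of $\varphi(S_N(\theta))$. For large $N$ these operators are projections of rank $q$, so $\operatorname{rank}P(\theta)\le q$. On the other hand,
$$f_N=G_{[N]}^*PG_{[N]}+f_N^\xi,\qquad\|f_N^\xi\|\le\sigma^2,$$
so $\lambda_q=\infty$ forces $\operatorname{rank}P(\theta)=q$.

Apply Gram–Schmidt to $P(\theta)\delta_1,P(\theta)\delta_2,\dots$, discarding zero vectors. This gives a measurable orthonormal basis $\psi_1(\theta),\dots,\psi_q(\theta)$ of the range, with $\psi_l(-\theta)=\overline{\psi_l(\theta)}$. The functions $e^{-\mathrm it\cdot\theta}\psi_l(\theta)$ represent real variables $u_{lt}$, which form an orthonormal basis of $\ker S$.

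Expanding $\chi$ in this basis gives (1). The $q$-th eigenvalue of $BB^*=f_N-f_N^\xi$ is at least $\lambda_{N,q}-\sigma^2$, which gives (2). ∎

## 4. Proof of Theorem 2

The next lemma uses the log-determinant telescoping familiar from recursive least squares [13]. The connection between causal filtering error and information in white Gaussian noise is classical [14]. Here it is combined with the small number of shocks.

**Lemma.** Let $Y_1,\dots,Y_p:K\to H$ be Hilbert–Schmidt operators and let $\tau>0$. Put
$$M_k=\tau I+\sum_{j\le k}Y_j^*Y_j,\qquad A_{kj}=Y_kM_k^{-1}Y_j^*\quad(j\le k).$$
Then
$$\sum_{k=1}^p\Big(\Big\|Y_k-\sum_{j\le k}A_{kj}Y_j\Big\|_2^2+\tau\sum_{j\le k}\|A_{kj}\|_2^2\Big)\le\tau\log\det\Big(I+\frac1\tau\sum_{j=1}^pY_j^*Y_j\Big). \tag{8}$$

*Proof.* We have
$$Y_k-\sum_{j\le k}A_{kj}Y_j=\tau Y_kM_k^{-1},\qquad\sum_{j\le k}\|A_{kj}\|_2^2=\operatorname{tr}\big[Y_kM_k^{-1}(M_k-\tau I)M_k^{-1}Y_k^*\big].$$
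The $k$-th summand in (8) therefore equals $\tau\operatorname{tr}Z_k$, where $Z_k=M_k^{-1/2}Y_k^*Y_kM_k^{-1/2}$.

Since $I-Z_k=M_k^{-1/2}M_{k-1}M_k^{-1/2}$, the eigenvalues of $Z_k$ lie in $[0,1)$. The inequality $s\le-\log(1-s)$ and multiplicativity of Fredholm determinants give
$$\operatorname{tr}Z_k\le\log\det(M_k/\tau)-\log\det(M_{k-1}/\tau).$$
Sum over $k$. ∎

**Proof of (a).** Take $K=\mathcal L(u)$, $H=\bigoplus_{i\le N}H_i$, $Y_kz=E[z\chi_k]$ and $\tau=\sigma^2$. Applying (I) to each coordinate gives
$$E\Big\|\sum_{j\le k}A_{kj}\xi_j\Big\|^2\le\sigma^2\sum_{j\le k}\|A_{kj}\|_2^2.$$
Also $E\|\chi_k-\sum_{j\le k}A_{kj}\chi_j\|^2=\|Y_k-\sum_{j\le k}A_{kj}Y_j\|_2^2$. Since $\chi$ and $\xi$ are uncorrelated, $E\|\chi_k-\sum_{j\le k}A_{kj}x_j\|^2$ is at most the $k$-th summand in (8).

Let $e^{(p)}$ be the optimal error using the $p$ most recent observations. By stationarity, each of these $p$ filters has error at least $e^{(p)}$. Hence
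$$p\,e^{(p)}\le\sigma^2\log\det(I+\Gamma/\sigma^2),\qquad\Gamma=\sum_{k=1}^pY_k^*Y_k.$$

The diagonal entries of $\Gamma$ in the basis $(u_{ls})$ are $\gamma_{ls}=\sum_{k=1}^p\|B_{k-s}\delta_l\|^2$. They satisfy
$$\sum_{l}\sum_{s\in[1,p]}\gamma_{ls}\le pV,\qquad\sum_l\sum_{s\notin[1,p]}\gamma_{ls}=\sum_k\min(|k|,p)\|B_k\|_2^2.$$
Jensen's inequality, applied to the spectral measure of $\Gamma$ at each $u_{ls}$, gives
$$\log\det(I+\Gamma/\sigma^2)\le\sum_{l,s}\log(1+\gamma_{ls}/\sigma^2).$$
Use concavity on the $qp$ terms with $s\in[1,p]$, and $\log(1+y)\le y$ on the others. The result is
$$e^{(p)}\le q\sigma^2\log\Big(1+\frac V{q\sigma^2}\Big)+\sum_k\min(|k|/p,1)\|B_k\|_2^2.$$
The last sum tends to zero as $p\to\infty$, which proves (3).

**Proof of (b).** Let $u_t$ and $\epsilon_{it}$ be independent standard normal variables. Consider
$$x_{it}=c_iu_{t-k_i}+\sigma\epsilon_{it},\qquad k_i\ge0,\qquad s_k=\sum_{i:k_i=k}c_i^2.$$
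By time $t$, the shock $u_{t-k}$ has appeared once in each series with $k_i\le k$, and nowhere else. Different shocks are conditionally independent, and
$$\operatorname{Var}(u_{t-k}\mid x_{is},\ i\ge1,\ s\le t)=\frac{\sigma^2}{\sigma^2+s_0+\dots+s_k}. \tag{9}$$

Take $k_i=i-1$ and $c_i^2=v$. Then (2) holds, and the total error of the first $n$ series is
$$\sum_{i=1}^n\frac{\sigma^2v}{\sigma^2+iv}\ \ge\ \sigma^2\log(1+nv/\sigma^2)-\sigma^2\log(1+v/\sigma^2). \tag{10}$$
Interleave $q$ independent copies of this panel, and take $N=qn$ and $v=V/N$. As $n\to\infty$, the error tends to the right side of (3).

For fixed $v$, this example attains (3) up to an additive constant as $N\to\infty$. Its common component is purely nondeterministic and its leading dynamic eigenvalues grow linearly. Nevertheless, **no** $\chi_{it}$ belongs to the observed present and past. Exact one-sidedness can therefore fail for every series.

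**Proof of (c).** Let $\Pi(\theta)$ be the stated projection. It has rank at most $q$, and
$$(I-\Pi)BB^*(I-\Pi)\le(I-\Pi)f_N(I-\Pi)\le\lambda_{N,q+1}I\le\sigma^2I.$$
The spectral density of $\chi-\tilde\chi$ is $(I-\Pi)BB^*(I-\Pi)+\Pi f_N^\xi\Pi$. Each term has rank at most $q$ and norm at most $\sigma^2$. Thus $E\|\chi_t-\tilde\chi_t\|^2\le2q\sigma^2$.

The element $\chi_t-\operatorname{proj}(\tilde\chi_t\mid\mathcal P_t)$ is the orthogonal sum of $\chi_t-\operatorname{proj}(\chi_t\mid\mathcal P_t)$ and $\operatorname{proj}(\chi_t-\tilde\chi_t\mid\mathcal P_t)$. The second claim follows from (3).

**Proof of (d).** Take any $n\ge1$ indices in the set, and multiply series $i$ by $\sigma/\max(\sigma,\sqrt{v_i})\le1$. This preserves (I). The rescaled common variances are at most $\sigma^2$, and the rescaled errors exceed $\varepsilon\sigma^2$. Apply (3) to this subpanel and put $y=n/q$:
$$\varepsilon y<\log(1+y)\le\log(2/\varepsilon)+\varepsilon y/2.$$
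The last inequality follows from the tangent line to $\log$ at $2/\varepsilon$. This proves the count.

For optimality, use the example in (10) with $q=v=\sigma=1$ and $n$ a power of two. Rotate its first $n$ series by a normalized Hadamard matrix. The original common components are uncorrelated, and so are their errors. Each rotated series therefore has $v_i=1$ and
$$e_i=\frac1n\sum_{k=1}^n\frac1{k+1}\asymp\frac{\log n}n.$$
Taking $\varepsilon=e_i/2$ gives $n\asymp\varepsilon^{-1}\log(1/\varepsilon)$ such indices. ∎

## 5. A real-time estimator

The lemma also applies to data. The estimator below learns a causal filter from an initial sample and then runs it forward. As in singular spectrum analysis, it starts from a truncated Hankel matrix.

Let $H=\bigoplus_{i\le N}H_i$. Fix integers $1\le p\le T$, and put $r=3pq$ and $m=\min(N,T)$.

1. Let $X:\mathbb R^T\to H^p$ have columns $T^{-1/2}(x_{s+1},\dots,x_{s+p})$ for $0\le s<T$. Let $Y$ be its rank-$r$ truncated singular value decomposition, with block rows $Y_1,\dots,Y_p$.
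2. Form the operators $A_{kj}$ of the lemma with $\tau=\|Y\|_2^2/(rm)$. If $Y=0$, set $A_{kj}=0$.
3. For $t\ge T+p$, set
$$\hat\chi_t=\frac1p\sum_{k=1}^p\sum_{j\le k}A_{kj}\,x_{t-k+j}.$$

The estimate $\hat\chi_t$ uses no observation after time $t$. It requires only an upper bound on $q$, and no knowledge of $\sigma$.

### Theorem 3

Consider a $q$-shock model with $d=1$ and $(u,\xi)$ jointly Gaussian. Suppose that, for every $i$, $E\|\chi_{it}\|^2\le v$ and the spectral density of $\xi_i$ has trace at most $v$ a.e. Put $\beta_p=\max_{i\le N}\sum_{|k|>p}\|b_{ik}\|_2$. If $T\to\infty$ and $p^2/T\to0$, with $N$ arbitrary, then
$$\frac1{NT}\sum_{t=T+p}^{2T}\|\hat\chi_t-\chi_t\|^2=O_P\Big(\Big(\frac1N+\frac pT+\beta_p^2\Big)\log(1+m)\Big).$$
The constants depend only on $q$, $\sigma$ and $v$.

*Proof.* Put $c_t=\sum_{|k|\le p}B_ku_{t-k}$ and $w_t=x_t-c_t$. Form $C$ and $W$ from $c$ and $w$ as $X$ was formed from $x$. Then $C=\mathcal BU$, where $U$ is the $r\times T$ matrix with columns $T^{-1/2}(u_{s+1-p},\dots,u_{s+2p})$ and $\|\mathcal B\|_2^2\le pV$.

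Let $C',W',U'$ be the corresponding matrices for $T\le s<2T$. Put $\omega=\max(\|W\|^2,\|W'\|^2)$ and $\ell=\log(1+m)$.

**Step 1: a deterministic bound.** Each entry of $UU^*-I$ has mean zero and variance at most $2/T$, and likewise for $U'$. Since $r^2/T\to0$, with probability tending to one both $UU^*$ and $U'U'^*$ lie between $I/2$ and $2I$. We work on this event.

Since $C$ has rank at most $r$, we have $\|X-Y\|\le\|W\|$. Consequently,
$$\|C-Y\|^2\le4\omega,\qquad\|C-Y\|_2^2\le8r\omega,\qquad\|Y\|_2^2\le4pV+16r\omega.$$

Let $A$ be the block lower-triangular operator $(A_{kj})$. Concavity gives $\log\det(I+Y^*Y/\tau)\le r\ell$. The lemma therefore yields
$$\|A\|_2^2\le r\ell,\qquad\|(I-A)Y\|_2^2\le\ell\|Y\|_2^2/m.$$
Writing $(I-A)C=(I-A)Y+(C-Y)-A(C-Y)$, we obtain
$$\|(I-A)C\|_2^2\lesssim\ell\,(pV/m+r\omega).$$
The same bound holds for $C'$, because $U'U'^*\le4UU^*$. Also $\|AW'\|_2^2\le r\ell\omega$.

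For $T+p\le t\le2T$, the vector $c_t-\sum_{j\le k}A_{kj}x_{t-k+j}$ is $\sqrt T$ times block $k$ of column $s=t-k$ of $(I-A)C'-AW'$. By convexity,
$$\frac1T\sum_{t=T+p}^{2T}\|\hat\chi_t-c_t\|^2\le\frac1p\|(I-A)C'-AW'\|_2^2\lesssim\ell\,(V/m+q\omega). \tag{11}$$

**Step 2: the noise norm.** The spectral density of $w$ has norm at most $\rho=\sigma^2+N\beta_p^2$ and trace at most $\kappa=N(v+\beta_p^2)$. We show that, with probability tending to one,
$$\omega\lesssim\rho+p\kappa/T. \tag{12}$$

Choose a multiple $n$ of $p$ in $[T+p,T+2p]$. Put $\theta_j=2\pi j/n$ and $d_j=n^{-1/2}\sum_{t=1}^nw_te^{-\mathrm it\theta_j}$. For a unit vector $a\in H^p$, put $a(\theta)=\sum_{k=1}^pa_ke^{-\mathrm ik\theta}$. Extending $w_1,\dots,w_n$ periodically and using the discrete Parseval identity gives
$$T\|W^*a\|^2\le\sum_{j=0}^{n-1}|\langle a(\theta_j),d_j\rangle|^2.$$

We now follow Gallagher's proof of the large sieve [15]. Divide the circle into $p$ equal half-open arcs $I_l$. Let $D_l$ be the operator whose columns are the $n/p$ vectors $d_j$ with $\theta_j\in I_l$. Let $\phi_l$ minimize $\|a(\cdot)\|$ on the closure of $I_l$.

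Write $a(\theta_j)=a(\phi_l)+\int_{\phi_l}^{\theta_j}a'$, integrating with respect to arc length. Minkowski's inequality gives
$$\Big(\sum_{\theta_j\in I_l}|\langle a(\theta_j),d_j\rangle|^2\Big)^{1/2}\le\|D_l\|\Big(\|a(\phi_l)\|+\int_{I_l}\|a'\|\Big).$$
By Parseval and Cauchy–Schwarz, $\sum_l\|a(\phi_l)\|^2\le p$ and $\sum_l(\int_{I_l}\|a'\|)^2\le4\pi^2p$. Hence
$$T\|W\|^2\le(1+2\pi)^2\,p\max_l\|D_l\|^2. \tag{13}$$

For a unit vector $z\in\mathbb C^{n/p}$, the real and imaginary parts of $D_lz$ have the form $\sum_t\gamma_tw_t$ with $\sum_t\gamma_t^2\le1$. Each is a centered Gaussian element whose covariance has norm at most $\rho$ and trace at most $\kappa$. By Gaussian concentration, each has norm exceeding $\sqrt\kappa+\sqrt{2\rho y}$ with probability at most $e^{-y}$.

Take a $1/2$-net of the unit sphere with at most $25^{n/p}$ points, and put $y=5n/p$. A union bound gives
$$\max_l\|D_l\|^2\lesssim\kappa+\rho n/p$$
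outside an event of probability at most $2pe^{-n/p}$, which tends to zero. Together with (13), and the same argument for $W'$, this proves (12).

**Step 3: conclusion.** Insert (12) into (11), divide by $N$, and use $V\le Nv$ and $1/m\le1/N+p/T$. Finally, $E\|\chi_t-c_t\|^2\le N\beta_p^2$, so Markov's inequality controls the truncation error. ∎

If $\beta_p$ decays geometrically, taking $p$ to be a sufficiently large multiple of $\log T$ gives the rate $(1/N+\log T/T)\log(1+m)$.

Even under geometric decay, no causal estimator can have expected error per series of smaller order than $\log N/N$ in general. To see this, take $\sigma=1$ in (9) and use $8^k$ series with lag $k$ and coefficient $2^{-k}$, for each $k\ge0$. Then $\beta_p\le2^{-p}$ and $s_k=2^k$. Each group of series contributes exactly $1/2$ to the minimum mean squared error, and the first $N$ series contain $\asymp\log N$ complete groups. The panel is Gaussian, so this lower bound also applies to nonlinear estimators that know all the parameters.

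**Scope.** Theorems 1 and 2 use only second moments. Theorem 3 assumes Gaussianity and bounds an average error; I do not claim that its dependence on $T$ is optimal. Under their additional hypotheses, [8–11] obtain exact one-sidedness, which example (10) shows to be impossible in general.
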